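\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\title{Vandermonde determinants and fixed points on components of affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{abstract}
Boixeda Alvarez computed the torus fixed points on the components of the affine Springer fiber of $ts$ in Type A, for $s$ regular semisimple. We give a short proof of his theorem. All the fixed points of a component are reached from a single orbit of the diagonal matrices over $\C[[t]]$, and the only determinant to be evaluated is that of Vandermonde.
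\end{abstract}
\maketitle

\section{Introduction}

Write $\K=\C((t))$ and $\OO=\C[[t]]$, and let $G=SL_n$, with diagonal torus $T$. The matrices in $G(\OO)$ which are upper triangular modulo $t$ form the Iwahori subgroup $\B$, and $\Fl=G(\K)/\B$ is the affine flag variety. Its $T$ fixed points are indexed by the affine Weyl group $W$, and we use the same letter for an element of $W$ and its fixed point. Let $\leq$ be the Bruhat order and let $w_0$ be the longest element of the finite Weyl group $W_f=S_n$.

The group $W$ acts on $\mathbb{R}^n$, with $W_f$ permuting the coordinates and $t^\nu$ translating by $-\nu$. With this sign the alcove attached to $\B$ is
$$A_0=\{\xi\in\mathbb{R}^n\mid \xi_1\geq\dots\geq\xi_n\geq\xi_1-1\}.$$
It contains the vectors $\omega_i=(1^i,0^{n-i})$ for $0\leq i<n$. Let ${}^fW$ be the set of $w$ which are shortest in $W_fw$, or equivalently for which $wA_0$ is dominant. The fundamental box is the subset
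$$F=\{w\in W\mid 0\leq \xi_j-\xi_{j+1}\leq 1\text{ for all }\xi\in wA_0\text{ and }1\leq j<n\}\subset{}^fW.$$

Now fix $s=\diag(s_1,\dots,s_n)\in\mathfrak{sl}_n$ with distinct entries and put $\gamma=ts$. The affine Springer fiber $\Fl_\gamma$ consists of the points of $\Fl$ whose Iwahori subalgebra contains $\gamma$. For $w\in F$ set
$$X_w=G(\OO)w\B/\B,\qquad Y_w=\overline{X_w\cap\Fl_\gamma}.$$
The $Y_w$ are irreducible components of $\Fl_\gamma$, and up to symmetry they are all of them \cite[Section 2]{BA}. This explains their interest, but we will not use it. Our purpose is to give a simple proof of the main theorem of Boixeda Alvarez \cite[Theorem 3.1]{BA}, which says that $Y_w^T=\{y\leq w_0w\}$ for every $w\in F$ and every such $s$.

Intersections of equivalued affine Springer fibers with parahoric orbits were described by Goresky, Kottwitz and MacPherson \cite{GKM}. For the fiber $\Fl_\gamma$, Lusztig \cite{L} found a fundamental domain for the lattice action, and Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite{BBMY} related its microsheaves to the small quantum group. The fixed point theorem is an input to the work of Le, Le Hung, Levin and Morra on Serre weights \cite[Section 4.7]{LLLM}, and Lee has proved an analogue for $GSp_4$ \cite[Appendix A]{Lee}.

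The only earlier proof for general $n$ that we know of is the one in \cite{BA}. It uses attracting neighborhoods to reduce the theorem to the non-vanishing of one determinant for each lattice in a chain, and tests these determinants on a family of matrices which is the same for all $w\in F$. We keep these two ideas. The bulk of that proof then consists in writing the family in coordinates, isolating a monomial of a large block determinant by a greedy algorithm, and computing its coefficient.

We replace all of this by two observations. Let $g$ be the Vandermonde matrix of $s$ and let $D$ be the group of diagonal matrices in $GL_n(\OO)$. First, $Y_w$ contains the point $gw$, and in each weight that we need, some Pl\"ucker coordinate of this point is a product of Vandermonde determinants. Second, the $D$-translates of the determinant we are interested in span all the Pl\"ucker coordinates of its weight. So this determinant cannot vanish on the whole orbit $Dgw$.

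The second observation is a finite dimensional form of the boson--fermion correspondence. Kac and van de Leur use it in this way to find the support of a tau function of the $n$-component KP hierarchy \cite[Section 2.3]{KvdL}. The weights in the first observation are found by the exchange argument for the Gale--Ryser theorem, as in \cite{Kr}. We prove both statements here. Beyond linear algebra we use only the lattice model of $\Fl$, its Bruhat decomposition, and the description of the Bruhat order by reflections.

\subsection{Organization of the paper}
Section 2 produces the point $gw$ of $Y_w$. Section 3 gives the criterion for a fixed point to lie in $Y_w$ and proves the theorem. Two short combinatorial lemmas are proved in Appendix A.

\section{Lattices and a point on each component}

Let $e_1,\dots,e_n$ be the standard basis of $\K^n$, and for $\mu\in\Z^n$ put
$$L_\mu=\bigoplus_{j=1}^n t^{-\mu_j}\OO e_j.$$
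The map $h\B\mapsto(hL_{\omega_i})_{0\leq i<n}$ identifies $\Fl$ with the space of chains of $\OO$-lattices
$$L^0\subset L^1\subset\dots\subset L^{n-1}\subset t^{-1}L^0$$
with one dimensional successive quotients and $\det L^0=\det\OO^n$. The fixed point $y\in W$ is the chain $(L_{y\omega_i})_i$. A chain lies in $\Fl_\gamma$ exactly when $\gamma L^i\subset L^i$ for all $i$.

The group $GL_n(\OO)$ acts on these chains, and so do the loop rotations $t\mapsto zt$ for $z\in\C^\times$. The subgroup
$$D=\{\diag(f_1,\dots,f_n)\mid f_j\in\OO^\times\}$$
and the loop rotations fix every $L_\mu$. As $GL_n(\OO)=G(\OO)D$, the set $X_w$ is also the $GL_n(\OO)$-orbit of $w$.

Let $g\in GL_n(\C)$ be the Vandermonde matrix with columns
$$v_k=s^{k-1}(e_1+\dots+e_n),\qquad 1\leq k\leq n.$$

\begin{lem}\label{point}
For $w\in F$, the variety $Y_w$ is stable under $D$ and the loop rotations, and it contains $gw$.
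\end{lem}
\begin{proof}
Both $D$ and the loop rotations preserve $X_w$. They also preserve $\Fl_\gamma$, since $D$ commutes with $\gamma$ and a loop rotation multiplies $\gamma$ by a scalar.

The point $gw$ lies in $X_w$. Its $i$th lattice is $gL_\lambda=\bigoplus_k t^{-\lambda_k}\OO v_k$, where $\lambda=w\omega_i$, and $0\leq\lambda_k-\lambda_{k+1}\leq1$ because $w\in F$. For $k<n$ the upper bound gives
$$\gamma\, t^{-\lambda_k}v_k=t^{1-\lambda_k}v_{k+1}\in t^{-\lambda_{k+1}}\OO v_{k+1}\subset gL_\lambda.$$
The lower bounds give $t^{-\lambda_n}\OO^n\subset gL_\lambda$, so $\gamma\, t^{-\lambda_n}v_n\in gL_\lambda$ as well. Hence $gw\in\Fl_\gamma$.
\end{proof}

\section{Fixed points on the components}

\subsection{Attracting neighborhoods}
For $m\geq1$, let $\Fl^{(m)}\subset\Fl$ be the set of chains whose members $L^0,\dots,L^{n-1}$ lie between $t^m\OO^n$ and $t^{-m}\OO^n$. We regard such lattices as subspaces of
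$$V=t^{-m}\OO^n/t^m\OO^n=\bigoplus_{j=1}^nV_j,\qquad V_j=t^{-m}\OO e_j/t^m\OO e_j.$$
This makes $\Fl^{(m)}$ a closed subvariety of a product of Grassmannians, stable under $GL_n(\OO)$ and the loop rotations. All exterior and tensor products below are over $\C$.

The monomials $t^re_j$ with $-m\leq r<m$ form a basis of $V$. Let $\varphi_{j,r}\in V_j^*$ be the dual basis. For $p\in\Lambda^NV^*$ and a subspace $L\subset V$ of dimension $N$, we write $p(L)\neq0$ if $p$ is non-zero on the line $\Lambda^NL$. For $\mu\in\Z^n$ with all $|\mu_j|\leq m$, the only non-zero Pl\"ucker coordinate of $L_\mu$ is
$$p_\mu=\bigwedge_{j=1}^n\big(\varphi_{j,m-1}\wedge\varphi_{j,m-2}\wedge\dots\wedge\varphi_{j,-\mu_j}\big).$$
It belongs to the weight space
$$E_\mu=\bigotimes_{j=1}^n\Lambda^{m+\mu_j}V_j^*\ \subset\ \Lambda^NV^*,\qquad N=\sum_j(m+\mu_j).$$

The next lemma is the criterion of \cite[Lemmas 3.1 and B.1]{BA}, for which we give a direct proof.

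\begin{lem}\label{attract}
Let $Y\subset\Fl$ be closed and stable under $D$ and the loop rotations, and let $y\in W\cap\Fl^{(m)}$. If $Y\cap\Fl^{(m)}$ contains a chain $(L^i)_i$ with $p_{y\omega_i}(L^i)\neq0$ for all $0\leq i<n$, then $y\in Y$.
\end{lem}
\begin{proof}
Represent $y$ by $\dot y$, a signed permutation matrix times some $t^\nu$. Number the monomials $t^re_j$ of $\K^n$ as $(u_k)_{k\in\Z}$, by the rules $u_k=\pm\dot y\,t^{-1}e_k$ for $1\leq k\leq n$ and $u_{k-n}=tu_k$. Then $u_k\in L_{y\omega_i}$ if and only if $k\leq i$.

For $z\in\C^\times$ define $\sigma_z(u_k)=z^ku_k$. This is the loop rotation $t\mapsto z^{-n}t$ followed by a constant diagonal matrix, so it preserves $Y$. It multiplies a wedge of monomials by $z$ raised to the sum of their indices. Among the sets of $\dim L^i$ monomials of $V$, the basis of $L_{y\omega_i}$ is the unique one for which this sum is smallest, and its wedge occurs in $\Lambda^{\dim L^i}L^i$ by hypothesis. So $\sigma_zL^i\to L_{y\omega_i}$ as $z\to0$, for every $i$. Since $Y$ is closed, $y\in Y$.
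\end{proof}

\subsection{The fixed points in Type A}
We now find a chain satisfying this criterion in the orbit $Dgw$. We first treat one lattice at a time.

\begin{prop}\label{nonzero}
Let $w\in{}^fW$ and $y\leq w_0w$, and take $m$ with $w,y\in\Fl^{(m)}$. Fix $i$ and put $\lambda=w\omega_i$ and $\mu=y\omega_i$. Then $p_\mu(dgL_\lambda)\neq0$ for some $d\in D$.
\end{prop}
\begin{proof}
We begin by finding some $q\in E_\mu$ with $q(gL_\lambda)\neq0$. For $-m\leq r<m$ let $b_r=\sharp\{j\mid\lambda_j\geq-r\}$. Since $\lambda$ is dominant, the vectors $t^rv_k$ with $1\leq k\leq b_r$ form a basis of $gL_\lambda\subset V$. By Lemma \ref{sets} there are subsets $S_r\subset\{1,\dots,n\}$ with $\sharp S_r=b_r$ such that each $j$ lies in exactly $m+\mu_j$ of them. Thus
$$q=\bigwedge_{r}\bigwedge_{j\in S_r}\varphi_{j,r}$$
lies in $E_\mu$. The matrix pairing the factors of $q$ with the basis $t^rv_k$ is block diagonal, with one block $(s_j^{k-1})_{j\in S_r,\,1\leq k\leq b_r}$ for each $r$. Its determinant is
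$$\prod_r\ \prod_{\substack{j,j'\in S_r\\ j<j'}}(s_{j'}-s_j)\neq0.$$

Next we show that the translates $p_\mu\circ d$, for $d\in D$, span $E_\mu$. Make $V_j^*$ an $\OO$-module by $(f\varphi)(v)=\varphi(fv)$. Then $t^a\varphi_{j,m-1}=\varphi_{j,m-1-a}$ for $0\leq a<2m$, so $V_j^*\cong\OO/t^{2m}\OO$, with $\varphi_{j,m-1}$ corresponding to $1$. Under these identifications, for $d=\diag(f_1,\dots,f_n)$ we have
$$p_\mu\circ d=\bigotimes_{j=1}^n\big(f_j\wedge tf_j\wedge\dots\wedge t^{m+\mu_j-1}f_j\big).$$
By Lemma \ref{span}, the $j$th factors span $\Lambda^{m+\mu_j}V_j^*$ as $f_j$ runs over $\OO^\times$. The $f_j$ vary independently, so these tensors span $E_\mu$.

In particular $q$ is a linear combination of the $p_\mu\circ d$, and so one of them is non-zero on $gL_\lambda$.
\end{proof}

\begin{thm}[Boixeda Alvarez]\label{main}
For every regular semisimple $s$ as above and every $w\in F$,
$$Y_w^T=\{y\in W\mid y\leq w_0w\}.$$
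\end{thm}
\begin{proof}
The orbit $X_w$ is the union of the cells $\B xw\B/\B$ for $x\in W_f$, and $xw\leq w_0w$ because $w\in{}^fW$. The union of the cells $\B y\B/\B$ with $y\leq w_0w$ is a Schubert variety, hence closed \cite[Section 7.1]{Ku}, so it contains $Y_w$. The only fixed point in $\B y\B/\B$ is $y$. This proves the inclusion $\subset$.

Conversely let $y\leq w_0w$, and take $m$ with $w,y\in\Fl^{(m)}$. The group $D$ acts on $V$ through $((\OO/t^{2m}\OO)^\times)^n$, which is an irreducible variety. By Proposition \ref{nonzero}, each of the $n$ conditions
$$p_{y\omega_i}(dgL_{w\omega_i})\neq0,\qquad 0\leq i<n,$$
defines a non-empty open subset of this variety. So some $d\in D$ satisfies all of them. By Lemma \ref{point} we may apply Lemma \ref{attract} to $Y_w$ and the chain $dgw$, and we get $y\in Y_w$.
\end{proof}

\begin{rmk}
Constant diagonal matrices would not be enough. Take $n=3$, $m=1$, $\lambda=(1,0,-1)$ and $\mu=0$, and let $d=\diag(1+a_jt)$. Then $gL_\lambda$ has basis $t^{-1}v_1,v_1,v_2$, and the value of $p_\mu\circ d$ on it is the determinant with rows $(a_j,1,s_j)$. This vanishes when all $a_j=0$, but not for general $a_j$.
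\end{rmk}

\begin{rmk}
The upper bounds in the definition of $F$ were used only to see that $gw\in\Fl_\gamma$. For any $w\in{}^fW$, the loop rotations fix $gw$ and normalize $D$, so the same argument shows that $\overline{Dgw}$ contains every $y\leq w_0w$. If $a\geq1$ and $0\leq\xi_j-\xi_{j+1}\leq a$ on $wA_0$ for all $j$, the computation in Lemma \ref{point} gives $Dgw\subset\Fl_{t^as}$. So for these $w$ the closure of $G(\OO)w\B/\B\cap\Fl_{t^as}$ also has fixed point set $\{y\leq w_0w\}$.
\end{rmk}

\appendix
\section{Two combinatorial lemmas}

The first lemma is the form of the Gale--Ryser theorem that we need. We deduce it directly from the Bruhat order. Recall that this order is generated by the relations $\tau x<x$, where $x\in W$ and $\tau\in W$ is a reflection whose hyperplane separates $A_0$ from $xA_0$ \cite[Chapters 4 and 5]{Hu}.

\begin{lem}\label{sets}
Let $w\in W$ and $\lambda=w\omega_i$, and suppose that all $|\lambda_j|\leq m$. For $-m\leq r<m$ put $b_r=\sharp\{j\mid\lambda_j\geq-r\}$. If $y\leq w_0w$ and $\mu=y\omega_i$, then there are subsets $S_r\subset\{1,\dots,n\}$, for $-m\leq r<m$, such that $\sharp S_r=b_r$ and each $j$ lies in $S_r$ for exactly $m+\mu_j$ values of $r$.
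\end{lem}
\begin{proof}
Call $\mu\in\Z^n$ realizable if such subsets exist. The sets $\{j\mid\lambda_j\geq-r\}$ realize $\lambda$, and their images under $w_0$ realize $w_0w\omega_i$. So it is enough to show that if $\nu=x\omega_i$ is realizable and $\tau x<x$ for a reflection $\tau$, then $\tau\nu$ is realizable.

Write the hyperplane of $\tau$ as $\xi_j-\xi_{j'}=c$ with $c\in\Z$, choosing the order of $j$ and $j'$ so that $\xi_j-\xi_{j'}\leq c$ on $A_0$. Since $0\in A_0$ and $\nu\in xA_0$, we have $0\leq c\leq\nu_j-\nu_{j'}$. The reflection $\tau$ lowers $\nu_j$ and raises $\nu_{j'}$ by the integer $l=\nu_j-\nu_{j'}-c$, and $0\leq l\leq\nu_j-\nu_{j'}$. Among the sets $S_r$ realizing $\nu$, at least $\nu_j-\nu_{j'}$ contain $j$ but not $j'$. Replacing $j$ by $j'$ in $l$ of them realizes $\tau\nu$.
\end{proof}

\begin{lem}\label{span}
For every $k\geq0$, the space $\Lambda^k(\OO/t^{2m}\OO)$ is spanned by the vectors $f\wedge tf\wedge\dots\wedge t^{k-1}f$ with $f\in\OO^\times$.
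\end{lem}
\begin{proof}
For $k=0$ the empty wedge is $1$, so let $k\geq1$. It suffices to prove the statement for $\Lambda^k\C[t]$ and polynomials $f$ with $f(0)\neq0$, and then pass to the quotient. The map $h_1\wedge\dots\wedge h_k\mapsto\det(h_b(t_a))_{a,b}$ identifies $\Lambda^k\C[t]$ with the alternating polynomials in $t_1,\dots,t_k$. These are the products of $\Delta=\prod_{a<b}(t_b-t_a)$ with symmetric polynomials, and our vector becomes $\Delta\cdot f(t_1)\cdots f(t_k)$.

It remains to see that the products $f(t_1)\cdots f(t_k)$ span the symmetric polynomials. For $f=c_0+c_1t+\dots+c_lt^l$ we have
$$f(t_1)\cdots f(t_k)=\sum_{l\geq\nu_1\geq\dots\geq\nu_k\geq0}c_{\nu_1}\cdots c_{\nu_k}\,M_\nu,$$
where the $M_\nu$ are the monomial symmetric polynomials. The coefficients $c_{\nu_1}\cdots c_{\nu_k}$ are distinct monomials in $c_0,\dots,c_l$. Hence a linear form on the symmetric polynomials which kills the left side whenever $c_0\neq0$ kills every $M_\nu$ with $\nu_1\leq l$. If this holds for all $l$, the form is zero.
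\end{proof}

\end{document}
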